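\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,cite,boxedminipage}
\newcommand{\rDS}{\textsc{$r$-Dominating Set}}
\newcommand{\rSS}{\textsc{$r$-Scattered Set}}
\newcommand{\vc}{\mathbf{vc}}
\newcommand{\sca}{\mathbf{sc}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\coll}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}}
\newtheorem{fact}{Fact}

\title{Explicit linear kernels with polynomial dependence on the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Garnero \emph{et al}.\ [STACS 2014] gave explicit linear kernels for \rDS{} and \rSS{} on
apex-minor-free graphs. Their constants are triple-exponential in the radius $r$, and they asked
to what extent exponential growth is unavoidable.

We prove that polynomial growth suffices, whichever minor is excluded. For every $h$-vertex
graph $H$, both problems admit kernels of size $c_H\cdot r^{O(h^2)}\cdot k$ on $H$-minor-free
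graphs, and the degree of the running time does not depend on $r$. To our knowledge, no kernel
polynomial in $k+r$ was known even on planar graphs. We also show that, unless \coll, the exponent
of $r$ cannot be smaller than $h-7$ for $H=K_h$, and that the dependence on $r$ is exponential on
graphs of maximum degree three. Hence, when $H$ is excluded as a \emph{topological} minor, a
polynomial dependence is possible precisely when $H$ has maximum degree at most three.

\medskip\noindent\textbf{Keywords:} parameterized complexity, linear kernels, graph minors,
distance domination, scattered sets, kernelization lower bounds.
\end{abstract}

\section{Introduction}

\textbf{Motivation.} A kernel shrinks an instance $(G,k)$ of a parameterized problem, in polynomial
time, to an equivalent instance whose size is bounded in terms of $k$. The linear kernel of Alber
\emph{et al}.~\cite{AFN} for planar \textsc{Dominating Set} led to meta-theorems that give linear
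kernels for many problems on sparse graphs~\cite{BFL,FLST,Kim}. These theorems replace large
protrusions (subgraphs with small treewidth and small boundary) with equivalent ones of constant
size, and say little about the constant. Garnero, Paul, Sau, and Thilikos~\cite{GPST} made it
explicit by deriving the replacement from the tables of a dynamic programming algorithm. On graphs
excluding a fixed apex graph as a minor, they obtained a kernel of size
\[2^{2^{2^{O(r\log r)}}}\cdot k\]
for \rDS, and a kernel for \rSS{} whose constant is also triple-exponential in $r$. They asked for
larger graph classes, for a better dependence on $r$, and for lower bounds on this dependence.

Since then, the graph classes have grown considerably. Drange \emph{et al}.~\cite{Drange} reduce
\rDS{} on classes of bounded expansion to an annotated instance of linear size. This was extended
to nowhere dense classes, with almost linear size, by Eickmeyer \emph{et al}.~\cite{Eick}, to
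scattered sets by Pilipczuk and Siebertz~\cite{PS}, and to further problems by Einarson and
Reidl~\cite{ER}. In these works $r$ is a constant, and we know of no bound that is polynomial in
$r$, even for planar graphs.

There are in fact exponential barriers for the natural approaches. Jansen and Wulms~\cite{JW} proved
that the representatives used in protrusion replacement must be exponentially large in the boundary
size, and in~\cite{GPST} this size grows linearly with $r$. Soko{\l}owski~\cite{Sok} found half
graphs of order $2^{\Omega(r)}$ in $r$-th powers of planar graphs. Kluk \emph{et al}.~\cite{Kluk}
studied coresets, that is, small subsets of the vertices to be dominated that can stand in for all
of them. They obtained polynomial bounds in planar graphs for a \emph{fixed} number of centers, but
exponential lower bounds for one center in $K_5$-minor-free graphs and for $r$ centers in trees.

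\medskip\noindent\textbf{Results and techniques.} We show that these barriers can be avoided. Let $H$
be any graph on $h$ vertices. On $H$-minor-free graphs, we reduce both \rDS{} and \rSS{} to an
annotated induced subgraph with
\[(hr)^{O(h^2)}\cdot k\]
vertices, without changing $k$ (Theorems~\ref{thm:dsann} and~\ref{thm:ssann}). We then remove the
annotations and obtain proper kernels, whose output is $H$-minor-free, of size
$c_H\cdot r^{O(h^2)}\cdot k$ (Theorems~\ref{thm:ds} and~\ref{thm:ss}). The running time is
polynomial even when $r$ is part of the input. Unlike the kernels of~\cite{GPST}, the proper kernels
may increase the parameter, up to the stated size.

Two lower bounds complement this, both assuming that \coll{} fails. On $K_h$-minor-free graphs there
is no kernel of size $O(r^{h-7-\varepsilon}k^{c})$, and on graphs of maximum degree three there is
none of size $O(2^{r/3}k^c)$, for any $\varepsilon>0$ and any $c$ (Theorems~\ref{thm:lbminor}
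and~\ref{thm:lbcubic}). So the exponent must grow with $h$, and minors cannot be replaced with
topological minors. We do not close the gap between the exponents $h-7$ and $O(h^2)$.

The main step is to find few \emph{candidates}, that is, a small set containing an optimal solution.
For this we compute a set $X$ of size $(hr)^{O(h^2)}k$ such that, for \emph{every} minimum
$r$-dominating set, each large ball of $G-X$ meets fewer than $3h$ of its Voronoi cells
(Theorem~\ref{thm:isolate}). A ball may still have $\Omega(r)$ neighbors in $X$. However, its table
can now be indexed by the distance profiles of $O(h)$ solution vertices, rather than by one value
for each boundary vertex, and so it has polynomially many entries. We keep one partial solution for
each entry and never look for a small equivalent protrusion. The set $X$ is obtained by hitting all
small connected sets that send $h$ non-crossing shortest paths to a prescribed set. The optimality
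of the solution is used several times, which is how we escape the lower bounds for coresets.

Several ingredients come from earlier work. Normalized tables for these two problems are used
in~\cite{GPST}. The closure of Lemma~\ref{lem:closure} is due to Drange \emph{et al}.~\cite{Drange},
and the way we locate solution vertices in Lemmas~\ref{lem:dscand} and~\ref{lem:sscand} adapts the
exchange arguments of~\cite{Drange,PS}. Building a minor from shortest paths that cannot cross goes
back to the bounds on the VC-dimension of balls~\cite{CEV,BT}. We rely on the polynomial bounds on
distance profiles of~\cite{JR,BBFQR}, and on the planar decompositions of Wood and Telle~\cite{WT}.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and
states the results that we cite. The set $X$ is constructed in Section~\ref{sec:isolate}, and
Section~\ref{sec:planar} provides the tools for removing annotations. The kernels for \rDS{} and
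\rSS{} are given in Sections~\ref{sec:ds} and~\ref{sec:ss}, and the lower bounds in
Section~\ref{sec:lb}. Section~\ref{sec:further} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\textbf{Graphs and distances.} The input graph $G$ has $n$ vertices, $d(u,v)$ is the distance in
$G$, and $N_r[v]=\{u: d(u,v)\le r\}$. A set $S$ \emph{$r$-dominates} $Z$ if $d(z,S)\le r$ for all
$z\in Z$. It is \emph{$r$-scattered} if the balls $N_r[s]$, $s\in S$, are pairwise disjoint, that
is, if its vertices are pairwise at distance more than $2r$. We write $\gamma_r(G)$ for the minimum
size of a set that $r$-dominates $V(G)$, and $\sca_r(G)$ for the maximum size of an $r$-scattered
set. Clearly $\sca_r(G)\le\gamma_r(G)$. The vertex cover number and the independence number are
denoted by $\vc$ and $\alpha$. A graph is \emph{subcubic} if its maximum degree is at most three.

Fix a linear order on $V(G)$, and let $S$ be an $r$-dominating set. The \emph{owner} of a vertex $v$
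is the smallest among the vertices of $S$ nearest to $v$, and the \emph{cell} of $s\in S$ is the set
of vertices that it owns. If $s$ owns $v$, then it owns every vertex on every shortest $s$--$v$ path.

\medskip\noindent\textbf{Kernels.} A \emph{kernel of size $f(r,k)$} on a graph class is an algorithm
that, given $(G,k)$ with $G$ in the class and given $r$, outputs in time polynomial in $n+k+r$ an
equivalent instance $(G',k')$ with the same $r$, with $G'$ in the class, and with
$|V(G')|,k'\le f(r,k)$. We assume that $k\ge1$ and $1\le r\le n$, as the other cases are trivial.
Constants hidden by $O(\cdot)$ are absolute, and those hidden by $O_h(\cdot)$ may depend on $h$.

\medskip\noindent\textbf{Graphs excluding a minor.} In Sections~\ref{sec:prelim}--\ref{sec:ss},
$h\ge4$ and $G$ is $K_h$-minor-free. There is an integer $\delta=O(h\sqrt{\log h})$ such that every
$K_h$-minor-free graph on $N$ vertices has at most $\delta N$ edges~\cite{Kos,Tho}.

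The \emph{$\rho$-profile} of a vertex or a vertex set $T$ on a set $A$ maps each $x\in A$ to
$d(x,T)$ if this is at most $\rho$, and to $\infty$ otherwise.

\begin{proposition}[Beaudou \emph{et al}.~\cite{BBFQR}]\label{prop:profiles}
For $\rho\ge1$ and a nonempty set $A$ in a $K_h$-minor-free graph, the vertices have at most
$h^{O(h)}\rho^{3h-3}|A|$ distinct $\rho$-profiles on $A$.
\end{proposition}

Given a linear order on $V(G)$, we call $x$ a \emph{hub} of $v$ if there is a $v$--$x$ path of length
at most $2r$ whose smallest vertex is $x$. (This is weak $2r$-reachability.)

\begin{proposition}[van den Heuvel \emph{et al}.~\cite{vdH}; Dvo\v{r}\'ak~\cite{Dvo}]
\label{prop:hubs}
One can compute in polynomial time an order in which every vertex has at most
$\omega:=\binom{2r+h-2}{h-2}(h-3)(4r+1)=(hr)^{O(h)}$ hubs~\cite{vdH}. Given this order, one can
compute in polynomial time an $r$-dominating set $D$ and an $r$-scattered set $I$ with
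$|D|\le\omega^2|I|$~\cite{Dvo}.
\end{proposition}

A graph is \emph{$c$-almost embeddable} if, after deleting at most $c$ \emph{apices}, it is the union
of a graph $G_0$ embedded in a surface of Euler genus at most $c$ and at most $c$ disjoint
\emph{vortices}. A vortex meets $G_0$ in vertices $v_1,\dots,v_m$ that lie in this order on the
boundary of a disc whose interior avoids $G_0$. It has a path decomposition of width at most $c$
with $m$ bags, the $i$-th of which contains $v_i$. The discs of different vortices are disjoint.

\begin{proposition}[Robertson and Seymour~\cite{RS16}; algorithms in~\cite{DHK,GKR}]
\label{prop:structure}
For every $h$ there is a constant $c$ such that, given a $K_h$-minor-free graph, one can compute in
polynomial time a tree decomposition of adhesion at most $c$ together with a $c$-almost embedding of
each torso.
\end{proposition}

\noindent\textbf{Decompositions and set systems.} Following~\cite{WT}, a \emph{decomposition of $F$
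into $P$} assigns to every $v\in V(F)$ a nonempty connected set $P_v\subseteq V(P)$, so that $P_u$ and
$P_v$ intersect or are adjacent whenever $uv\in E(F)$. Its \emph{width} is the largest number of
sets containing one node of $P$. Decompositions can be composed, and their widths multiply.

A \emph{set system} $\J$ consists of \emph{variables} and of nonempty sets of variables, called
\emph{constraints}. A \emph{cover} is a set of variables meeting every constraint, and a
\emph{packing} is a set of variables meeting every constraint at most once. We write $\tau(\J)$ for
the minimum size of a cover and $\nu(\J)$ for the maximum size of a packing. The \emph{incidence
graph} joins each constraint to its variables.

\begin{proposition}[Garey \emph{et al}.~\cite{GJS}]\label{prop:cross}
There is a fixed connected planar gadget such that substituting it for a crossing in a drawing of a
graph removes this crossing, creates no other, and increases the vertex cover number by exactly $13$.
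\end{proposition}

\section{Isolating optimal solutions}\label{sec:isolate}

In this section we construct the set $X$ announced in the introduction. We fix
\[\ell:=8hr\qquad\text{and}\qquad p:=8\delta^2\ell .\]
For $X\subseteq V(G)$ and $v\notin X$, we denote by $B^X_\rho(v)$ the ball of radius $\rho$ around
$v$ in $G-X$.

\subsection{Closed sets}

\begin{definition}[Attachments, twins, closed sets]
For $v\notin X$ and $x\in X$, let $d^X(v,x)$ be the minimum length of a $v$--$x$ path that meets $X$
only in $x$. The set of \emph{attachments} of $v$ is $A^X(v):=\{x\in X: d^X(v,x)\le2\ell\}$. Two
vertices outside $X$ are \emph{twins} if they have the same attachments and the same values of $d^X$
on them. The set $X$ is \emph{closed} if every $v\notin X$ has at most $p$ attachments.
\end{definition}

By splitting a shortest path at its first vertex in $X$, we see that twins have the same
$2\ell$-profile on $X$.

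\begin{lemma}\label{lem:closure}
Let $X\subseteq V(G)$ be nonempty. There are at most $(hr)^{O(h)}|X|$ twin classes with respect to
$X$. Moreover, one can compute in polynomial time a closed set $\overline X\supseteq X$ with
$|\overline X|\le(4\delta\ell+1)|X|$.
\end{lemma}
\begin{proof}
Replace every edge incident with $X$ by a path of length $2\ell+1$. As $h\ge4$, the graph remains
$K_h$-minor-free. A path from $v\notin X$ to $x\in X$ becomes longer by exactly $2\ell$ if it meets
$X$ only in $x$, and otherwise its new length exceeds $4\ell$. So the $4\ell$-profile of $v$ on $X$
in the new graph determines its twin class, and Proposition~\ref{prop:profiles} applies.

For the second statement we maintain a family of disjoint connected sets with union $\overline X$,
starting with the singletons of $X$. Suppose that some $v\notin\overline X$ has attachments in
$2\delta$ distinct members. Take a witnessing path to each of these members, remove the last vertex
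of each path, and add the union of what is left as a new member. It has at most $4\delta\ell$
vertices and is adjacent to $2\delta$ old members. After $j$ steps, contracting the members gives a
minor with $|X|+j$ vertices and at least $2\delta j$ edges, so $j\le|X|$. When the process stops,
every $v\notin\overline X$ has fewer than $2\delta\cdot4\delta\ell=p$ attachments. \qed
\end{proof}

\subsection{Bundles and shields}

The next definition describes shortest paths that cannot cross.

\begin{definition}[Bundle]
A \emph{bundle of order $m$ from $Y$ to $X$} is a sequence of pairs $(y_1,x_1),\dots,(y_m,x_m)$ in
$Y\times X$ such that $d(y_i,x_i)\le r$ for all $i$, and
\begin{equation}\label{eq:bundle}
d(y_i,x_i)+d(y_j,x_j)<d(y_i,x_j)+d(y_j,x_i)\qquad\text{for all } i\ne j .
\end{equation}
\end{definition}

\begin{fact}\label{fact:bundle}
\begin{itemize}
\item[(i)] If $y_1,\dots,y_m$ have distinct owners $s_1,\dots,s_m$ in an $r$-dominating set, then the
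pairs $(y_i,s_i)$ form a bundle.
\item[(ii)] If the pairs $(y_i,x_i)$ form a bundle, then so do the pairs $(x_i,y_i)$.
\item[(iii)] If the pairs $(y_i,x_i)$ form a bundle and $x_i'$ lies on a shortest $y_i$--$x_i$ path
for every $i$, then the pairs $(y_i,x_i')$ form a bundle.
\end{itemize}
\end{fact}
\begin{proof}
In (i) we have $d(y_i,s_i)\le d(y_i,s_j)$ and $d(y_j,s_j)\le d(y_j,s_i)$. One of the two is strict,
because ties are broken by a fixed order. Item (ii) is clear. In (iii), the left side
of~\eqref{eq:bundle} decreases by exactly $d(x_i,x_i')+d(x_j,x_j')$, and the right side decreases by
at most this amount. \qed
\end{proof}

\begin{definition}[Shield]
A set $Y\supseteq X$ \emph{shields} $X$ if there is no $v\notin Y$ with a bundle of order $h$ from
$B^Y_{\ell+2r}(v)$ to $X$.
\end{definition}

\begin{lemma}\label{lem:shield}
Given a nonempty set $X$, one can compute in time $n^{O(h)}$ a set $Y$ that shields $X$ and satisfies
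$|Y|\le(hr)^{O(h^2)}|X|$.
\end{lemma}
\begin{proof}
Let $\overline X$ be given by Lemma~\ref{lem:closure}, and start with $Y:=\overline X$. As long as
exhaustive search finds a vertex $v\notin Y$ and a bundle $(y_i,x_i)_{i\le h}$ from
$B^Y_{\ell+2r}(v)$ to $X$, we perform the following step. Replace each $x_i$ with the first vertex of
$\overline X$ on a shortest path from $y_i$ to $x_i$. By Fact~\ref{fact:bundle}(iii) we still have a
bundle, and now $x_i\in A^{\overline X}(v)$. Let $R$ be the union of $h$ shortest paths of $G-Y$ from
$v$ to $y_1,\dots,y_h$, and add $R$ to $Y$.

The sets $R$ of different steps are connected, pairwise disjoint, disjoint from $\overline X$, and of
size $O(h\ell)$. The \emph{type} of a step consists of the tuple $(x_1,\dots,x_h)$ and the
$2r$-profiles of $y_1,\dots,y_h$ on it. The tuple is drawn from the attachments of a twin class, so
the number of types is at most
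\[(hr)^{O(h)}|\overline X|\cdot p^h\cdot(2r+2)^{h^2}=(hr)^{O(h^2)}|X| .\]
It remains to show that each type occurs fewer than $h(2hr+1)$ times.

Consider $N$ steps of the same type, with sets $R_1,\dots,R_N$ and bundles $(y^a_i,x_i)_{i\le h}$ for
$a\le N$. Let $P^a_i$ be a shortest $y^a_i$--$x_i$ path. We claim that $P^a_i$ and $P^b_j$ are
disjoint whenever $i\ne j$. Otherwise, exchanging their ends at a common vertex gives
\[d(y^a_i,x_j)+d(y^b_j,x_i)\le d(y^a_i,x_i)+d(y^b_j,x_j)\le2r .\]
All four distances are at most $2r$ and the two steps have the same type, so we may replace $y^b_j$
with $y^a_j$. This contradicts~\eqref{eq:bundle}.

Let $Q^a_i$ be the part of $P^a_i$ after its last vertex in $R_a$. It contains $x_i$ and has at most
$r$ vertices. Draw an arc from $a$ to $b$ if some $Q^a_i$ meets $R_b$. All out-degrees are at most
$hr$, so there is a set $L$ of at least $N/(2hr+1)$ indices that spans no arc. The sets
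$\bigcup_{a\in L}Q^a_i$, for $i\le h$, are connected, and they are pairwise disjoint by the claim.
Each of them is disjoint from and adjacent to every $R_a$ with $a\in L$. Hence $K_{h,|L|}$ is a minor
of $G$. As $K_h$ is a minor of $K_{h,h}$, we get $|L|<h$, as required. \qed
\end{proof}

\subsection{The isolating set}

Three applications of Lemma~\ref{lem:shield} give our main technical result. Note that the algorithm
does not know the set $S$ in item (b).

\begin{theorem}\label{thm:isolate}
Given an $r$-dominating set $D$ of a $K_h$-minor-free graph $G$, one can compute in time $n^{O(h)}$ a
closed set $X\supseteq D$ with $|X|\le(hr)^{O(h^2)}|D|$ such that, for every $v\notin X$:
\begin{itemize}
\item[(a)] $B^X_\ell(v)$ is $r$-dominated by fewer than $h$ vertices; and
\item[(b)] for every minimum $r$-dominating set $S$ of $G$, the vertices of $B^X_\ell(v)$ have fewer
than $3h$ owners in $S$.
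\end{itemize}
\end{theorem}
\begin{proof}
Compute $X_1$ shielding $D$, then $X_2$ shielding $X_1$, then $X_3$ shielding $X_2$, and let
$X:=\overline{X_3}$. Fix $v\notin X$ and a minimum $r$-dominating set $S$, and consider the nested
balls
\[B_1:=B^{X_1}_{\ell+2r}(v)\ \supseteq\ B_2:=B^{X_2}_{\ell+r}(v)\ \supseteq\ B_3:=B^{X}_{\ell}(v).\]

By Fact~\ref{fact:bundle}(i) and since $X_1$ shields $D$, the vertices of $B_1$ have fewer than $h$
owners in $D$. These owners $r$-dominate $B_1$, which proves (a). From now on, cells and owners refer
to $S$.

We next show that $|S\cap B_2|<2h$. For every $s\in S\cap B_2$ whose cell meets $X_1$, choose a
vertex $x_s\in X_1$ in this cell. By Fact~\ref{fact:bundle}(i) and (ii), the pairs $(s,x_s)$ form a
bundle from $B_2$ to $X_1$, so there are fewer than $h$ of them. The cell of any other
$s\in S\cap B_2$ avoids $X_1$ and contains a path of length at most $r$ from each of its vertices to
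$s$. It is therefore contained in $B_1$. Replacing all these vertices $s$ with the fewer than $h$
vertices that $r$-dominate $B_1$ gives another $r$-dominating set. As $S$ is minimum, there are fewer
than $h$ of them as well.

Finally, for every $s\in S$ whose cell meets $B_3$, choose $y_s\in B_3$ in this cell and a shortest
$y_s$--$s$ path. If the path avoids $X_2$, then $s\in B_2$, which happens for fewer than $2h$
vertices $s$. Otherwise the path contains some $x_s\in X_2$. By Fact~\ref{fact:bundle}(i) and (iii),
these pairs $(y_s,x_s)$ form a bundle from $B_3$ to $X_2$, so there are fewer than $h$ of them. This
proves (b). \qed
\end{proof}

From now on $D$ is the set of Proposition~\ref{prop:hubs} and $X$ is the set of
Theorem~\ref{thm:isolate}, and we write $B_\rho(v)$ and $A(v)$ without the superscript.

\begin{definition}[Anchors]
In every twin class $K$ we greedily choose vertices that are pairwise at distance more than $4r$ in
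$G-X$, until we have $p+1$ of them or no further vertex can be chosen. The chosen set is denoted by
$W_K$, and the elements of $W:=\bigcup_KW_K$ are the \emph{anchors}.
\end{definition}

By Lemma~\ref{lem:closure}, $|W|\le(hr)^{O(h^2)}|D|$. If $|W_K|\le p$, then every vertex of $K$ lies
in $B_{4r}(w)$ for some $w\in W_K$. We call an integer $\rho$ \emph{admissible} if
$5r\le\rho\le\ell-2r$.

\begin{fact}\label{fact:ball}
Let $w\notin X$.
\begin{itemize}
\item[(i)] If a path of length at most $2r$ starts in $B_\ell(w)$ and meets $X$, then its first
vertex in $X$ belongs to $A(w)$. In particular, $A(w)$ $r$-dominates $B_\ell(w)$.
\item[(ii)] If $|S\cap B_\ell(w)|<3h$, then $S\cap B_{\rho+2r}(w)=S\cap B_\rho(w)$ for some
admissible $\rho$.
\end{itemize}
\end{fact}
\begin{proof}
Item (i) holds because $\ell+2r\le2\ell$ and every vertex is within distance $r$ of $D\subseteq X$.
For (ii), the $3h$ sets $B_{\rho+2r}(w)\setminus B_\rho(w)$ with $\rho=5r+2rj$ and $0\le j<3h$ are
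disjoint subsets of $B_\ell(w)$, so one of them avoids $S$. \qed
\end{proof}

\section{From candidates to planar instances}\label{sec:planar}

Once a set of candidates is known, we will write the problem as a set system and encode this system
in a planar graph, losing only a factor that is independent of $k$. This section is needed in full
only for the proper kernels.

\subsection{Planar decompositions}

The following lemma is due to Wood and Telle~\cite{WT}, who state it as an existence result. We
include a proof, built on their tools, because we need the running time.

\begin{lemma}\label{lem:WT}
Fix $h$. Given a $K_h$-minor-free graph on $N$ vertices, one can compute in polynomial time a
decomposition of width $O_h(1)$ into a planar graph with $O_h(N)$ nodes.
\end{lemma}
\begin{proof}
We start with a graph embedded in a surface of bounded, positive Euler genus, and show how to
decrease the genus. After adding and splitting vertices and adding edges, we may assume that the
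graph is cubic and cellularly embedded, with $M=O_h(N)$ edges. Its dual $T$ is a triangulation. We
use homology modulo $2$. Compute a shortest cycle $\Gamma$ of $T$ that is not null-homologous, that
is, a shortest non-separating cycle~\cite{Thomassen}, and let $a$ be its length. All shorter closed
walks are null-homologous, and hence $\Gamma$ is isometric.

Suppose that the vertices of a triangulation are arranged in levels by their distance from some set.
The edges between levels $i$ and $i+1$ are crossed by disjoint \emph{level curves}, which run
through the triangles. A closed level curve that crosses $m$ edges is homotopic to a closed walk of
length at most $m$ through the ends of these edges in level $i$.

First take levels from a vertex $x$ of $\Gamma$, and let $1\le i\le a/4-1$. A closed walk in level
$i$ is a sum of closed walks through $x$ of length at most $2i+1<a$. So every level curve is
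null-homologous and crosses $\Gamma$ an even number of times. Exactly two edges of $\Gamma$ join
levels $i$ and $i+1$, so one curve crosses both. Their ends in level $i$ are at distance $2i$, so
this curve crosses at least $2i$ edges. Summing over $i$ gives $a^2=O(M)$.

Now cut the surface along $\Gamma$, which leaves one or two holes. If there are two, let $b$ be the
distance between them, and take levels from the first hole. For $0\le i<b$, the sum of the level
curves is homologous to $\Gamma$, so one of them crosses at least $a$ edges. Hence $ab\le M$. Cap
the holes with discs, which decreases the genus. Redraw the $a$ edges that were cut through the
discs and, if there are two discs, in parallel along a shortest path of the cut triangulation
between them. This creates $O(a^2+ab)=O(M)$ crossings. Turning the crossings into vertices gives an
embedded graph with $O(M)$ vertices, into which the cubic graph has a decomposition of width $2$.
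Repeating this a bounded number of times proves the lemma for graphs of bounded genus.

In the general case, apply Proposition~\ref{prop:structure} and root the tree. We may assume that no
bag is contained in its parent, so the torsos have $O_h(N)$ vertices in total. Consider one torso.
Add to its embedded part the path $v_1\cdots v_m$ of each vortex, drawn in its disc. Assign to every
vortex vertex the subpath indexed by the bags containing it, and to every other embedded vertex the
vertex itself. Compose this decomposition with the one obtained above. This gives a decomposition of
the torso without its apices into a planar graph $P$, which we may take to be connected and
nonempty. Assign all of $V(P)$ to the apices and to the vertices shared with the parent bag.

Almost embeddable graphs have bounded degeneracy, so we can order the torso so that every vertex has
$O_h(1)$ later neighbors. Enlarge the set of each vertex by the sets of its earlier neighbors. The
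width remains $O_h(1)$, and now the sets of the vertices of any clique have a common node. Finally,
for every child, join an arbitrary node of its planar graph to a node of $P$ that is common to the
sets of their adhesion clique. The new edges are bridges, so the result is planar. \qed
\end{proof}

\subsection{Planarizing a set system}

Let $z$ be a node of the incidence graph of a set system, and partition its neighbors into $N_1$ and
$N_2$. To \emph{split} $z$ is to replace it with a path $z_1\,a\,z'\,b\,z_2$, where $z_i$ is also
adjacent to $N_i$. The nodes $z_1,z',z_2$ are of the same kind as $z$ (variables or constraints), and
$a,b$ are of the other kind.

\begin{fact}\label{fact:split}
Splitting increases both $\tau$ and $\nu$ by exactly one.
\end{fact}
\begin{proof}
Let $z$ be a variable. In an old cover or packing, replace $z$ with $z_1,z_2$ if it is present, and
add $z'$ otherwise. Conversely, if a new cover contains at least two of $z_1,z',z_2$, replace them
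with $z$; otherwise it contains only $z'$, which we drop. If a new packing contains $z_1$ and $z_2$,
replace them with $z$; otherwise it contains at most one of the three, which we drop.

Let $z$ be a constraint, so that the new constraints are $N_1\cup\{a\}$, $\{a,b\}$, and
$N_2\cup\{b\}$. To an old cover or packing, add $b$ if it meets $N_1$, and add $a$ otherwise.
Conversely, if a new cover contains both $a$ and $b$, replace them with a variable of $z$; otherwise
drop the one that it contains. If a new packing contains $a$ or $b$, drop it; otherwise drop one
variable of $z$, if there is any. \qed
\end{proof}

\begin{lemma}\label{lem:planarize}
Fix $h$. Suppose that we are given a set system $\J$ and a decomposition of width $m$ of its incidence
graph into a $K_h$-minor-free graph $G'$. Then we can compute in polynomial time subcubic planar
graphs $F_1,F_2$ with $O_h(m^{O(1)}|V(G')|)$ vertices, and integers $c_1,c_2$, such that
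$\vc(F_1)=\tau(\J)+c_1$ and $\alpha(F_2)=\nu(\J)+c_2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:WT}, the incidence graph has a decomposition $(P_z)$ of width $O_h(m)$ into a plane
graph $P$ with $O_h(|V(G')|)$ nodes. Replacing nodes with paths, we may assume that $P$ is subcubic.
Replacing each $P_z$ with its closed neighborhood, we may assume that the sets of adjacent nodes
intersect.

Split every node $z$ once for each edge of a spanning tree of $P_z$, so that it has one copy at each
node of $P_z$. Realize each original incidence $zz^*$ between the copies at a common node of $P_z$
and $P_{z^*}$. Place the three middle nodes of a split at one end of its tree edge. In the resulting
system $\J'$, every node of $P$ hosts $O_h(m)$ variables and constraints, and incidences occur only
between equal or adjacent nodes of $P$. In particular, constraints have size $O_h(m)$. By
Fact~\ref{fact:split}, $\tau$ and $\nu$ have increased by the number of splits.

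Let $F_2$ be the graph on the variables of $\J'$ in which each constraint is made a clique, so that
$\alpha(F_2)=\nu(\J')$. Let $F_1$ consist of the variables and, for every constraint $Q$, a clique
$\{Q_u:u\in Q\}$ with the edges $uQ_u$. A vertex cover omits at most one vertex of this clique, and
if it omits none, we can exchange some $Q_u$ for $u$. Hence $\vc(F_1)=\tau(\J')+\sum_Q(|Q|-1)$.

In both graphs, each edge joins vertices placed at distance at most $2$ in $P$. Thicken the nodes of
$P$ to discs and its edges to strips. Route the edges of $F_i$ along these short paths, in parallel
within the strips. Every disc is visited by $O_h(m^{O(1)})$ edges, and thus contains
$O_h(m^{O(1)})$ crossings. Remove the crossings with Proposition~\ref{prop:cross}, which changes
$\vc$, and hence $\alpha$, by a known amount. Finally, view each graph as a set system whose
constraints are its edges. While a vertex has degree at least four, split it, taking as $N_1$ two
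consecutive edges. This preserves planarity and needs linearly many splits. \qed
\end{proof}

\subsection{Hubs and gates}\label{sec:gates}

Let $C,Z\subseteq V(G)$, and use the order of Proposition~\ref{prop:hubs}. For $v\in C\cup Z$ and a
hub $x$ of $v$, choose a shortest path among the $v$--$x$ paths whose smallest vertex is $x$, and let
$\lambda(v,x)$ be its length. Set $\lambda(v,x):=\infty$ if $x$ is not a hub of $v$. Let $M_x$ be the
union of the chosen paths that end in $x$, and let $G_{C,Z}$ be the subgraph induced by all the sets
$M_x$. It has at most $(2r+1)\,\omega\,|C\cup Z|$ vertices. Considering the smallest vertex of a
shortest path, we get for all $u,v\in C\cup Z$ and $j\le2r$ that
\begin{equation}\label{eq:hub}
d(u,v)\le j\iff\lambda(u,x)+\lambda(v,x)\le j\ \text{ for some }x .
\end{equation}
In particular, $G_{C,Z}$ preserves all distances up to $2r$ within $C\cup Z$.

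A \emph{gate} is a pair $(x,j)$ with $0\le j\le r$ such that
$U_{x,j}:=\{s\in C:\lambda(s,x)\le j\}$ is nonempty. The \emph{gate system} has a variable for every
$s\in C$. For every gate it also has two variables $g_{x,j}$ and $\bar g_{x,j}$, and the two
constraints
\[\{g_{x,j},\bar g_{x,j}\}\qquad\text{and}\qquad U_{x,j}\cup\{\bar g_{x,j}\}.\]
A further constraint is \emph{local at} $v\in C\cup Z$ if each of its variables is $v$ or is of the
form $g_{x,j}$ with $x$ a hub of $v$.

\begin{corollary}\label{cor:gates}
Let $\J$ be the gate system together with at most $(r+1)\omega$ local constraints at each vertex of
$C\cup Z$. Then the conclusion of Lemma~\ref{lem:planarize} holds for $\J$, with graphs on
$O_h(r^{O(h)}|C\cup Z|)$ vertices.
\end{corollary}
\begin{proof}
Assign $M_x$ to the variables and constraints of each gate $(x,j)$. Assign $\{v\}$ to the variable
$v$ and to the local constraints at $v$. Incident nodes receive intersecting sets. Every vertex of
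$M_x$ has $x$ as a hub, so this is a decomposition into $G_{C,Z}$ of width $O(r\omega)$. \qed
\end{proof}

\section{A kernel for \rDS}\label{sec:ds}

\noindent\begin{boxedminipage}{\textwidth}
\rDS\\
\textbf{Instance:} A graph $G$ and an integer $k$.\quad\textbf{Parameter:} $k$.\\
\textbf{Question:} Is $\gamma_r(G)\le k$?
\end{boxedminipage}

\subsection{Description of the tables}

We build a table for every anchor $w$ and every admissible $\rho$. A \emph{local pair} is a pair
$(T,U)$ of sets, each of fewer than $3h$ vertices, such that every $y\in B_{\rho+r}(w)$ satisfies
\begin{equation}\label{eq:local}
d(y,T)\le r\qquad\text{or}\qquad d(y,x)+d(x,U)\le r\ \text{ for some }x\in A(w).
\end{equation}
One should think of $T$ as the part of a solution that is close to $w$, and of $U$ as the help that
comes from elsewhere. The \emph{encoding} of the pair consists of $|T|$ and the $r$-profiles of $T$
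and $U$ on $A(w)$. For every encoding that occurs, the table stores one local pair. Let $C$ be the
union of $X$, $W$, and the first components of all stored pairs.

The profile of a set is the pointwise minimum of the profiles of its vertices, and $|A(w)|\le p$. By
Proposition~\ref{prop:profiles}, a table has at most $3h\cdot((hr)^{O(h)}p)^{6h}$ entries. Hence
$|C|\le(hr)^{O(h^2)}|D|$, and $C$ can be computed in time $n^{O(h)}$ by enumerating all pairs.

\begin{lemma}\label{lem:dscand}
The set $C$ contains a minimum $r$-dominating set of $G$.
\end{lemma}
\begin{proof}
Let $S$ be a minimum $r$-dominating set with $|S\setminus C|$ as small as possible, and suppose that
$s\in S\setminus C$. Then $s\notin X$. Call a vertex $y$ \emph{served} if $d(y,x)+d(x,S)\le r$ for
some $x\in X$. If a vertex outside $X$ is served, then so are its twins.

\smallskip\noindent\emph{Case 1: all vertices of $B_r(s)$ are served.} Then all vertices of $N_r[s]$
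are served, since a shortest path from $s$ to any other one meets $X$. Replace $s$ with an anchor in
its twin class. This does not change the distances from $X$ to $S$, so all served vertices remain
dominated. We obtain an $r$-dominating set that contradicts the choice of $S$.

\smallskip\noindent\emph{Case 2: some $y\in B_r(s)$ is not served.} Let $K$ be the twin class of $y$,
and let $A$ be the common set of attachments of its vertices. No $w\in W_K$ is served, so each has a
vertex $s_w\in S\cap B_r(w)$, and these vertices are distinct. We claim that $A$ $r$-dominates
$N_r[s_w]$. Indeed, a shortest path from $s_w$ to $z\in N_r[s_w]$ either meets $X$ or ends in
$B_{2r}(w)$, and in both cases Fact~\ref{fact:ball}(i) gives $d(z,A)\le r$. So all the vertices $s_w$
can be replaced with $A$, and the minimality of $S$ gives $|W_K|\le|A|\le p$. Hence $y\in B_{4r}(w)$
for some anchor $w$, and $s\in B_{5r}(w)$.

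By Theorem~\ref{thm:isolate}(b) and Fact~\ref{fact:ball}(ii), there is an admissible $\rho$ with
\[S_{\rm in}:=S\cap B_\rho(w)=S\cap B_{\rho+2r}(w).\]
Note that $s\in S_{\rm in}$. Let $S_{\rm out}$ be the set of owners of vertices of $B_{\rho+r}(w)$
that are not in $S_{\rm in}$. Both sets have fewer than $3h$ vertices. A shortest path from a vertex
of $B_{\rho+r}(w)$ to an owner in $S_{\rm out}$ must meet $X$, as otherwise this owner would lie in
$B_{\rho+2r}(w)$. So it meets $A(w)$, and $(S_{\rm in},S_{\rm out})$ is a local pair. Let $(T,U)$ be
the stored pair with the same encoding, and set $S':=(S\setminus S_{\rm in})\cup T$.

Since $U$ and $S_{\rm out}$ have the same $r$-profile on $A(w)$, condition~\eqref{eq:local} shows
that $T\cup S_{\rm out}\subseteq S'$ $r$-dominates $B_{\rho+r}(w)$. Now let $z\notin B_{\rho+r}(w)$ be
within distance $r$ of $S_{\rm in}$. A shortest path from $S_{\rm in}$ to $z$ meets $X$, and hence
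contains some $x\in A(w)$. As $d(x,T)=d(x,S_{\rm in})$, we get $d(z,T)\le r$. Thus $S'$ is
$r$-dominating. Moreover, $|S'|\le|S|$ and $|S'\setminus C|<|S\setminus C|$, a contradiction. \qed
\end{proof}

\subsection{Construction of the kernel}

\begin{theorem}\label{thm:dsann}
Given a $K_h$-minor-free graph $G$ and integers $k,r$, one can in time $n^{O(h)}$ either conclude that
$\gamma_r(G)>k$, or compute an induced subgraph $G'$ with at most $(hr)^{O(h^2)}k$ vertices and sets
$C,Z\subseteq V(G')$ such that $\gamma_r(G)$ is the minimum size of a subset of $C$ that
$r$-dominates $Z$ in $G'$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:hubs}. If $|I|>k$, then $\gamma_r(G)>k$. Otherwise $|D|\le\omega^2k$, and
we compute $C$ as above. Let $Z$ contain one vertex for each $r$-profile on $C$, so that
$|Z|\le(hr)^{O(h)}|C|$. A subset of $C$ $r$-dominates $V(G)$ if and only if it $r$-dominates $Z$. By
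Lemma~\ref{lem:dscand} and~\eqref{eq:hub}, the graph $G':=G_{C,Z}$ has the required property. \qed
\end{proof}

\begin{theorem}\label{thm:ds}
For every $h$-vertex graph $H$, \rDS{} admits a kernel of size $c_H\cdot r^{O(h^2)}\cdot k$ on
$H$-minor-free graphs, where $c_H$ depends only on $H$.
\end{theorem}
\begin{proof}
If $H$ is planar, then $G$ has treewidth $t=O_h(1)$~\cite{RS5}. We solve the problem in time
$(2r+1)^{t}n^{O(1)}$~\cite{BL} and output a one-vertex instance. So assume that $H$ is not planar, in
which case all planar graphs are $H$-minor-free.

Apply Theorem~\ref{thm:dsann}. Let $\J$ be the gate system together with the local constraint
\[Q_z:=\{g_{x,j}: j+\lambda(z,x)\le r\}\]
for every $z\in Z$, and let $q$ be the number of gates. By~\eqref{eq:hub}, a set $S\subseteq C$
$r$-dominates $z$ if and only if it meets $U_{x,j}$ for some $g_{x,j}\in Q_z$. In particular, $Q_z$ is
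nonempty.

We claim that $\tau(\J)=\gamma_r(G)+q$. Given an $r$-dominating set $S\subseteq C$, we obtain a cover
by adding, for every gate, $g_{x,j}$ if $S$ meets $U_{x,j}$ and $\bar g_{x,j}$ otherwise. Conversely,
whenever a cover contains both variables of a gate, replace $\bar g_{x,j}$ with an element of
$U_{x,j}$. The cover then contains exactly one variable of each gate, and it meets $U_{x,j}$ whenever
it contains $g_{x,j}$. So its part in $C$ $r$-dominates $Z$, and the claim follows.

Corollary~\ref{cor:gates} gives a planar graph $F$ with $O_h(r^{O(h^2)}k)$ vertices and an integer
$k'$ such that $\vc(F)\le k'$ if and only if $\gamma_r(G)\le k$. We may assume that
$k'\le|V(F)|$ and that $F$ has no isolated vertices. Let $F^\circ$ be the planar graph obtained by
adding, for every edge $uv$, a new $u$--$v$ path of length $2r$. Together with $uv$ it forms a cycle
of length $2r+1$. This cycle is $r$-dominated by $u$ and by $v$, and it is exactly the $r$-ball of the
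midpoint of the new path. Hence $\gamma_r(F^\circ)=\vc(F)$, and we output $(F^\circ,k')$. \qed
\end{proof}

\section{A kernel for \rSS}\label{sec:ss}

\noindent\begin{boxedminipage}{\textwidth}
\rSS\\
\textbf{Instance:} A graph $G$ and an integer $k$.\quad\textbf{Parameter:} $k$.\\
\textbf{Question:} Is $\sca_r(G)\ge k$?
\end{boxedminipage}

\subsection{Description of the tables}

We use the same sets $X$ and $W$. For an anchor $w$ and an admissible $\rho$, a \emph{local set} is a
set $T\subseteq B_\rho(w)$ that is $r$-scattered in $G$. By Theorem~\ref{thm:isolate}(a), $|T|<h$.
The \emph{encoding} of $T$ consists of $|T|$ and the $2r$-profile of $T$ on $A(w)$. We store one local
set for every encoding that occurs, and we let $C$ be the union of $X$, $W$, and all stored sets. As
before, $|C|\le(hr)^{O(h^2)}|D|$, and $C$ can be computed in time $n^{O(h)}$.

\begin{lemma}\label{lem:sscand}
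The set $C$ contains a maximum $r$-scattered set of $G$.
\end{lemma}
\begin{proof}
Let $S$ be a maximum $r$-scattered set with $|S\setminus C|$ as small as possible. Suppose that
$s\in S\setminus C$, and let $K$ be the twin class of $s$.

\smallskip\noindent\emph{Case 1: $|W_K|=p+1$.} The balls $B_{2r}(w)$, $w\in W_K$, are pairwise
disjoint. By Fact~\ref{fact:ball}(i), their union is $r$-dominated by $A(s)$, so it contains at most
$p$ vertices of $S$. Hence some ball $B_{2r}(w)$ avoids $S$. A path of length at most $2r$ from $w$ to
a vertex $t\in S\setminus\{s\}$ would then meet $X$. As $w$ and $s$ are twins, this would give
$d(s,t)\le2r$. So we can replace $s$ with $w$, a contradiction.

\smallskip\noindent\emph{Case 2: $|W_K|\le p$.} Then $s\in B_{4r}(w)$ for some anchor $w$. By
Theorem~\ref{thm:isolate}(a) and Fact~\ref{fact:ball}(ii), there is an admissible $\rho$ with
$S_{\rm in}:=S\cap B_\rho(w)=S\cap B_{\rho+2r}(w)$. Let $T$ be the stored set with the same encoding
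as $S_{\rm in}$. Suppose that a path of length at most $2r$ leads from $T$ to some
$t\in S\setminus S_{\rm in}$. As $t\notin B_{\rho+2r}(w)$, this path meets $X$, and hence contains some
$x\in A(w)$. Since $d(x,S_{\rm in})=d(x,T)$, we get $d(t,S_{\rm in})\le2r$, which is impossible. So
$(S\setminus S_{\rm in})\cup T$ is an $r$-scattered set of size $|S|$. It has fewer vertices outside
$C$ because $s\in S_{\rm in}$, a contradiction. \qed
\end{proof}

\subsection{Construction of the kernel}

\begin{theorem}\label{thm:ssann}
Given a $K_h$-minor-free graph $G$ and integers $k,r$, one can in time $n^{O(h)}$ either conclude that
$\sca_r(G)\ge k$, or compute an induced subgraph $G'$ with at most $(hr)^{O(h^2)}k$ vertices and a set
$C\subseteq V(G')$ such that $\sca_r(G)$ is the maximum size of a subset of $C$ that is $r$-scattered
in $G'$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:hubs}. If $|I|\ge k$ we are done. Otherwise $|D|\le\omega^2k$, and by
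Lemma~\ref{lem:sscand} and~\eqref{eq:hub} we can take $G':=G_{C,\emptyset}$. \qed
\end{proof}

\begin{theorem}\label{thm:ss}
For every $h$-vertex graph $H$, \rSS{} admits a kernel of size $c_H\cdot r^{O(h^2)}\cdot k$ on
$H$-minor-free graphs, where $c_H$ depends only on $H$.
\end{theorem}
\begin{proof}
If $H$ is planar, we solve the problem in time $(2r+1)^{O_h(1)}n^{O(1)}$ by dynamic
programming~\cite{KLP}. Otherwise apply Theorem~\ref{thm:ssann}. Let $\J$ be the gate system together
with the local constraint $\{g_{x,j},s\}$ for every gate $(x,j)$ and every $s\in C$ with
$j<\lambda(s,x)\le2r-j$. Let $q$ be the number of gates.

We claim that $\nu(\J)=\sca_r(G)+q$. Let $S\subseteq C$ be $r$-scattered. By~\eqref{eq:hub}, it has at
most one vertex in $U_{x,j}$, and if it has one, then it has no vertex $s$ with
$j<\lambda(s,x)\le2r-j$. So we obtain a packing by adding, for every gate, $g_{x,j}$ if $S$ meets
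$U_{x,j}$ and $\bar g_{x,j}$ otherwise. Conversely, whenever a packing contains neither variable of a
gate, remove its element of $U_{x,j}$, if there is one, and add $\bar g_{x,j}$. We get a packing that
is no smaller and contains exactly one variable of each gate. Suppose that it contains distinct
$s,s'\in C$ with $d(s,s')\le2r$. By~\eqref{eq:hub} and symmetry, there is an $x$ with
$j:=\lambda(s,x)\le\lambda(s',x)\le2r-j$. Then $s\in U_{x,j}$, so the packing contains $g_{x,j}$. Now
$s'$ violates $U_{x,j}\cup\{\bar g_{x,j}\}$ or $\{g_{x,j},s'\}$. This proves the claim.

Corollary~\ref{cor:gates} gives a subcubic planar graph $F$ with $O_h(r^{O(h^2)}k)$ vertices and an
integer $k'\le|V(F)|+1$ such that $\alpha(F)\ge k'$ if and only if $\sca_r(G)\ge k$. Build $F^*$ as
follows. Subdivide every edge once, and join two subdivision vertices if their edges share an end. As
$F$ is subcubic, this preserves planarity. Then attach to every $u\in V(F)$ a pendant path of length
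$r-1$ with end $u^*$ (so $u^*=u$ if $r=1$). The $r$-ball of $u^*$ consists of this path and the
subdivision vertices adjacent to $u$. It is contained in the $r$-ball of each of its vertices, and
these balls cover $F^*$. Hence some maximum $r$-scattered set consists of vertices $u^*$. The balls
of distinct $u^*$ and $v^*$ meet exactly when $uv\in E(F)$. So $\sca_r(F^*)=\alpha(F)$, and we output
$(F^*,k')$. \qed
\end{proof}

\section{Lower bounds}\label{sec:lb}

A \emph{compression of size $f(r,k)$} is a polynomial-time algorithm that maps $(G,k)$ and $r$ to a
string of at most $f(r,k)$ bits, whose membership in some fixed language gives the answer. In the
classes considered here, a kernel with $N$ vertices is a compression of size $O(N\log N)$. Note that
we consider a single algorithm for all $r$, as in our upper bounds. We use the following special case
of the complementary witness lemma.

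\begin{proposition}[Dell and van Melkebeek~\cite{DvM}]\label{prop:or}
Let $T=T(s)$ be polynomially bounded. Suppose that a polynomial-time algorithm maps any $T$ formulas
in 3-CNF on $s$ variables to a string of $O(T)$ bits, whose membership in some fixed language tells
whether one of the formulas is satisfiable. Then \coll.
\end{proposition}

\begin{lemma}\label{lem:template}
Given $s$, one can compute in polynomial time a planar graph $U$ without isolated vertices and the
number $\vc(U)$. For every 3-CNF formula on $s$ variables, one can then compute in polynomial time a
set $A\subseteq V(U)$ such that the formula is satisfiable if and only if some minimum vertex cover
of $U$ contains $A$.
\end{lemma}
\begin{proof}
Take an edge $y\bar y$ for every variable $y$. For each of the $m=O(s^3)$ possible clauses $c$, take
a copy of $K_4$, join three of its vertices to the three literals of $c$, and call the fourth vertex
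$f_c$. The vertex cover number is $s+3m$. A vertex cover of this size contains one literal of each
variable, and it can contain $f_c$ exactly when it contains a literal of $c$. So we let $A$ consist
of the vertices $f_c$ for the clauses $c$ of the formula. To obtain $U$, fix a drawing and apply
Proposition~\ref{prop:cross} to all crossings. Requiring $A$ to be in the cover amounts to attaching
a pendant edge to each vertex of $A$, which needs no new crossing. Hence the optima with and without
this requirement increase by the same amount. \qed
\end{proof}

\begin{fact}\label{fact:pendant}
Let $Q$ be a set of \emph{terminals} in a graph $G_0$. Obtain $G$ by deleting all vertices at distance
more than $r$ from $Q$, and attaching a pendant path of length $r$ to each terminal. Then
$\sca_{2r}(G)$ is the maximum size of a subset of $Q$ that is $r$-scattered in $G_0$.
\end{fact}
\begin{proof}
The deletion destroys no path of length at most $2r$ between terminals. The $2r$-ball of the end of
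the path attached to $u$ is $N_r[u]$. Every vertex $v$ of $G$ lies in some such $N_r[u]$, and then
$N_r[u]\subseteq N_{2r}[v]$. So we may restrict attention to the ends of the pendant paths. \qed
\end{proof}

\subsection{The exponent must grow with the excluded minor}

We select one of many formulas through a vector of distances to a few apices. Similar gadgets give
large semi-ladders in graphs of small pathwidth~\cite{Sok}.

\begin{theorem}\label{thm:lbminor}
Let $h\ge8$, $\varepsilon>0$, and $c\ge0$. Unless \coll, neither \rDS{} nor \rSS{} has a compression
of size $O(r^{h-7-\varepsilon}k^c)$ on $K_h$-minor-free graphs.
\end{theorem}
\begin{proof}
Assume that $\varepsilon<1$. Let $q:=h-6$, let $m$ be a large power of $s$, and set $M:=qm$ and
$r:=3M$. We index $T:=m^{q-1}$ formulas by the vectors $i=(i_1,\dots,i_q)$ with
$i_1,\dots,i_{q-1}\in\{1,\dots,m\}$ and $\sum_ji_j=M$. All coordinates lie between $1$ and $M$, and
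for distinct indices $i,i'$ there is a $j$ with $i'_j<i_j$. Let $U$ and the sets $A_i$ be given by
Lemma~\ref{lem:template}.

We construct a graph $G_0$, using $R:=r$ for domination and $R:=2r$ for scattered sets. It contains
\emph{apices} $a_1,\dots,a_q$ and, for every index $i$, a \emph{selector} $\sigma_i$ and some
\emph{probes} $t_{u,i}$. We join $a_j$ to $\sigma_i$ by a path of length $M+i_j$, and to each
$t_{u,i}$ by a path of length $R+1-M-i_j$. The rest depends on the problem.
\begin{itemize}
\item[$\bullet$] For domination, take the graph $U^\circ$ defined as in the proof of
Theorem~\ref{thm:ds}. There is a probe $t_{u,i}$ for every $u\in A_i$, joined to $u$ by a path of
length $r$. A further vertex $g$ is joined to every selector by a path of length $r$.
\item[$\bullet$] For scattered sets, take $U$ with every edge subdivided once. There is a probe
$t_{u,i}$ for every $u\in V(U)\setminus A_i$, joined to $u$ by a path of length $r-1$.
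\end{itemize}
All the joining paths are internally disjoint and have length more than $M$. A path from
$\sigma_{i'}$ to $t_{u,i}$ uses an even number of them, at least one of which joins an apex to a
probe. If it uses four or more, its length exceeds $(R+1-2M)+3M>R$. If it uses two, its length is
$R+1+i'_j-i_j$ for some $j$. Therefore
\begin{equation}\label{eq:select}
d(\sigma_{i'},t_{u,i})\le R\iff i'\ne i .
\end{equation}

\noindent\emph{Domination.} Let $Z$ consist of $g$, the probes, and the midpoints of the paths added
in $U^\circ$. We claim that $\vc(U)+1$ vertices can $r$-dominate $Z$ if and only if some formula is
satisfiable. If a minimum vertex cover of $U$ contains $A_i$, then by~\eqref{eq:select} it suffices to
add $\sigma_i$ to it. Conversely, a solution has a vertex on the path from $g$ to some $\sigma_i$,
and this vertex dominates no probe $t_{u,i}$ and no midpoint. The other vertices must dominate the
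midpoints. So they all lie in $U^\circ$, and moving each of them to an end of its edge gives a minimum
vertex cover of $U$. The only vertex of $U^\circ$ within distance $r$ of $t_{u,i}$ is $u$. Hence this
vertex cover contains $A_i$, which proves the claim.

As in~\cite{Drange}, add a vertex $b$ with a pendant path of length $r$, and join $b$ to every vertex
of $V(G_0)\setminus Z$ by a new path of length $r$. Call the result $G$. The vertex $b$ $r$-dominates
exactly $V(G)\setminus Z$. Every $r$-dominating set has a vertex on the pendant path, which dominates
nothing in $Z$. A vertex on any other new path dominates no more of $Z$ than the end of this path in
$G_0$. So some formula is satisfiable if and only if $\gamma_r(G)\le k:=\vc(U)+2$.

\smallskip\noindent\emph{Scattered sets.} Take the selectors and the probes as terminals. Two
selectors are at distance at most $4M\le2r$. A path between two probes through an apex has length at
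least $2(2r+1-2M)>2r$. So probes $t_{u,i}$ and $t_{v,i'}$ are at distance at most $2r$ exactly when
$u=v$ or $uv\in E(U)$. By~\eqref{eq:select}, there is an $r$-scattered set of $k:=\alpha(U)+1$
terminals if and only if some maximum independent set of $U$ avoids some $A_i$. This holds if and
only if some formula is satisfiable. Fact~\ref{fact:pendant} gives an equivalent instance $(G,k)$ with
radius $2r$.

\smallskip In both cases, deleting the apices and $b$ (if present) from $G$ leaves a planar graph. As
these are at most $h-5$ vertices, $G$ is $K_h$-minor-free. Moreover, $k=s^{O(1)}$, the radius is
$O_h(m)$, and $T=m^{h-7}$. The assumed compression thus has size
$O_h(T\cdot m^{-\varepsilon}s^{O(c)})$. This is $O(T)$ if $m$ is a large enough power of $s$, and
Proposition~\ref{prop:or} applies. \qed
\end{proof}

\subsection{Excluding a topological minor is not enough}

\begin{theorem}\label{thm:lbcubic}
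Let $c\ge0$. Unless \coll, neither \rDS{} nor \rSS{} has a compression of size $O(2^{r/3}k^c)$ on
subcubic graphs.
\end{theorem}
\begin{proof}
Consider $T=2^t$ formulas on the same $s$ variables, where $T$ is roughly a large power of $s$.
Logarithms are to base $2$.

\smallskip\noindent\emph{Domination.} Introduce $t$ new variables. Extend each clause of the $i$-th
formula by the $t$ literals that are all false exactly when the new variables spell $i$. The
conjunction $\Psi$ of all extended clauses is satisfiable if and only if one of the formulas is. It
has $k:=s+t$ variables and $m=O(Ts^3)$ clauses of length $t+3$. Set
$r:=\lceil\log m\rceil+\lceil\log(t+3)\rceil+2$.

For every variable $y$, take a cycle of length $2r+1$ containing an edge $y\bar y$. At every literal
that occurs in $\Psi$, root a binary tree whose root has one child and which has one leaf for each
occurrence, all at depth $\lceil\log m\rceil+1$. For every clause, take a binary tree with one leaf
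for each of its literals, all at depth $\lceil\log(t+3)\rceil$. Join the two leaves of each occurrence
by an edge. The graph is subcubic. The trees form layers $0,\dots,r$, with the literals in layer $0$
and the roots of the clause trees in layer $r$.

The vertex opposite to the edge $y\bar y$ has the cycle of $y$ as its $r$-ball. So an $r$-dominating
set of size $k$ has exactly one vertex on each cycle. The root of a clause tree is within distance
$r$ of a cycle vertex exactly when this vertex is one of its literals. Every other tree vertex is
within distance $r-1$ of some literal, and hence within distance $r$ of its negation as well. So
$\gamma_r\le k$ if and only if $\Psi$ is satisfiable. Here $2^{r/3}k^c=T^{1/3}s^{O(c+1)}$.

\smallskip\noindent\emph{Scattered sets.} With the notation of Lemma~\ref{lem:template}, let $\Gamma$
be the complete join of the graphs $U-A_i$. It has at most $N:=T|V(U)|$ vertices, and
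$\alpha(\Gamma)\ge k:=\alpha(U)$ if and only if some formula is satisfiable. At every vertex of
$\Gamma$, root a binary tree with one leaf for each incident edge, all at depth
$r_0:=\lceil\log N\rceil$. Identify the two leaves of each edge, and discard the edges of $\Gamma$.
Two roots are at distance at most $2r_0$ exactly when they are adjacent in $\Gamma$. Applying
Fact~\ref{fact:pendant} with the roots as terminals gives an equivalent subcubic instance with
$r=2r_0$. Here $2^{r/3}k^c\le T^{2/3}s^{O(c+1)}$.

\smallskip In both cases the compression has size $O(T)$ when $T$ is a large enough power of $s$, and
Proposition~\ref{prop:or} applies. \qed
\end{proof}

\begin{corollary}
Assume that \coll{} fails, and let $H$ be a graph. Each of \rDS{} and \rSS{} has a kernel of size
polynomial in $k+r$ on $H$-topological-minor-free graphs if and only if $H$ is subcubic.
\end{corollary}
\begin{proof}
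If $H$ is subcubic, then the class is that of $H$-minor-free graphs, and Theorems~\ref{thm:ds}
and~\ref{thm:ss} apply. Otherwise the class contains all subcubic graphs, and
Theorem~\ref{thm:lbcubic} applies. \qed
\end{proof}

\section{Further research}\label{sec:further}

For the two distance problems of~\cite{GPST}, we now know which excluded minors and topological
minors allow a polynomial dependence on the radius. The following questions remain open.
\begin{itemize}
\item[$\bullet$] The best exponent of $r$ on $K_h$-minor-free graphs lies between $h-7$ and $O(h^2)$,
and we expect it to be linear in $h$. The main loss in our proof is that a table records $O(h)$
profiles independently, each with $r^{O(h)}$ possible values. For planar graphs, it would be
interesting to find a small exponent.
\item[$\bullet$] Our annotated kernels keep the parameter, but the proper ones increase it. Is there a
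proper kernel of size $r^{O_h(1)}k$ with $k'\le k$? Can the degree of the running time be made
independent of $h$?
\item[$\bullet$] The third application in~\cite{GPST}, \textsc{Planar-$\mathcal F$-Deletion}, is not
covered by our methods. How must the constant of its linear kernel depend on $\mathcal F$?
\end{itemize}

\end{document}
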